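\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\posmod}{\overset{+}{\rightarrow}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Maximal subbundles of normal bundles of Brill--Noether curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

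\begin{abstract}
Let $C\subset\PP^r$ be a general complex Brill--Noether curve of degree $d$ and genus $g\geq 4r+4$. We prove that, for an absolute constant $c>0$, every subbundle of $N_C(-1)$ of rank $k\leq cgr/(d+g)$ and degree at least $-cr$ comes from a cone over $C$. This determines the maximal subbundles of $N_C$ in these ranks: they have degree $k(d+2)$ and are parameterized by $\operatorname{Sym}^kC$. For linearly normal curves, a positive proportion of all ranks is covered. We also prove that, once $g$ exceeds a fixed multiple of $r$, every proper subbundle of $N_C$ has slope at most $\mu(N_C)-cg/r$. This gap has the optimal order for linearly normal curves.
\end{abstract}

\maketitle

\section{Introduction}

A general curve of genus $g$ has a nondegenerate map of degree $d$ to $\PP^r$ exactly when $\rho(g,r,d)=g-(r+1)(g-d+r)$ is nonnegative. These maps then fill out a single component of the space of stable maps dominating $\overline{M}_g$. Its members are called \defi{Brill--Noether curves}, or \defi{BN-curves}. In this paper, we describe the subbundles of large degree in the normal bundle $N_C$ of a general BN-curve $C$. We work over $\CC$ and assume $r\geq3$.

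The first question about subbundles is whether $N_C$ is \defi{stable}, that is, whether every proper subbundle has smaller slope $\mu=\deg/\rk$. Coskun, Larson, and Vogt conjectured that for $g\geq2$ this fails for only finitely many triples $(g,r,d)$ \cite[Conjecture~1.1]{clv22}. The exceptions have been classified in $\PP^3$ \cite{clv22} and in $\PP^4$ \cite{cjl}. For arbitrary $r$, Coskun and Smith \cite{cs} prove stability when $g$ exceeds a bound cubic in $r$, or when $d$ is sufficiently large. Semistability is known for canonical curves of genus at least $7$ \cite{clv23}. See \cite{survey} for further history.

A finer question is to find the \defi{maximal subbundles}, those of largest degree in each rank. Their degrees are equivalent to the Segre invariants of $N_C$, and measure how stable it is. When $d$ is at least about $5rg+2r^2$, the normal bundle is a general stable bundle \cite{br}, so it has the Segre invariants of one. For smaller $d$, the embedding forces special subbundles to exist. Given a $(k-1)$-plane $\Lambda$, the normal directions to $C$ in the cone over $C$ with vertex $\Lambda$ form a rank $k$ subbundle $N_{C\to\Lambda}$, called a \defi{pointing bundle} \cite{aly}. It has degree at least $kd$. Our main theorem says that, in a wide range, nothing else comes close to this degree.

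\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $C\subset\PP^r$ be a general BN-curve of degree $d$ and genus $g\geq4r+4$, and let
\[1\leq k\leq\frac{cgr}{d+g}.\]
\begin{enumerate}
\item Every rank $k$ subbundle of $N_C$ of degree at least $kd-cr$ is a pointing bundle.
\item The maximal subbundles of rank $k$ have degree $k(d+2)$. They are exactly the pointing bundles toward the spans of effective divisors of degree $k$ on $C$.
\end{enumerate}
\end{theorem}

\begin{remark}
We have $\mu(N_C)=d+(2d+2g-2)/(r-1)$. Stability would bound the slopes of subbundles of $N_C(-1)$ by $(2d+2g-2)/(r-1)$. The theorem replaces this by the exact bound $2$, whatever the genus. If $C$ is linearly normal, then $d\leq g+r$, and the theorem applies to all $k\leq cr/3$.
\end{remark}

\begin{remark}
For $k=1$, the hypothesis on $d$ is optimal up to the value of $c$. Indeed, if $\mu(N_C(-1))>g+2$, then Riemann--Roch produces a line subbundle of $N_C$ of degree at least $d+3$.
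\end{remark}

The case $k=1$ already has geometric consequences.

\begin{corollary}\label{cor:line}
Let $C$ be as in Theorem~\ref{thm:main}, with $d+g\leq cgr$. Then $h^0(N_C(-1))=r+1$, and $H^0(N_C(-1)\otimes M)=0$ for every line bundle $M$ of degree at most $-3$. On every surface in $\PP^r$ that contains $C$ and is smooth along it, $C^2\leq d+2$.
\end{corollary}

The equality $h^0(N_C(-1))=r+1$ is classically approached through Gaussian maps \cite{wahl, chm, lopez}. For linearly normal $C$, the corollary implies that the Gaussian map of $\OO_C(1)$ with \emph{every} line bundle of degree at least $2g+1$ is surjective.

Our second theorem applies in all ranks and in every projective space.

\begin{theorem}\label{thm:gap}
There are absolute constants $A,c'>0$ with the following property. If $C\subset\PP^r$ is a general BN-curve of genus $g\geq Ar$ and any degree, then every proper nonzero subbundle $F\subset N_C$ satisfies
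\[\mu(F)\leq\mu(N_C)-c'\cdot\frac gr.\]
In particular, $N_C$ is stable.
\end{theorem}

\begin{remark}
Pointing bundles show that the gap in each rank is at most $(2d+2g-2)/(r-1)$. Hence, for linearly normal curves with $g\geq Ar$, Theorem~\ref{thm:gap} determines every Segre invariant up to a constant factor. It also lowers the genus bound for stability in \cite{cs} from cubic to linear. We have not optimized the constants, and Theorem~\ref{thm:main} has content only for large $r$. We do not treat curves of small genus, such as canonical curves, so our results do not classify the exceptions to stability.
\end{remark}

\subsection*{Overview of the proof}
Section~\ref{sec:prelim} collects facts about pointing bundles and limits of subbundles. In Section~\ref{sec:degeneration}, we degenerate $C$ to a chain of blocks, each made of rational curves through a common set of $r+2$ points. Degree gained by a subbundle at one of these points can be charged to the branches through it, in the spirit of the analysis of a bisecant line in \cite[Lemma~5.1]{cjl}. Since there are more than two branches, any such gain costs more than it yields. So a subbundle of small rank and large degree must glue correctly at almost every node.

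Section~\ref{sec:rigidity} shows that a subbundle on a rational normal curve which glues across many chords is a pointing bundle. In Section~\ref{sec:limits}, we propagate this along the chain and conclude that the limit of our subbundle is a pointing bundle. Section~\ref{sec:main} lifts this conclusion to the smooth curve by a maximum principle on the dual graph, which proves Theorem~\ref{thm:main}. Section~\ref{sec:gap} treats the remaining ranks with a simpler form of the same degeneration, which proves Theorem~\ref{thm:gap}.

\section{Preliminaries}\label{sec:prelim}

We write $\PP^r$ as the space of lines in a vector space $V$, identify linear spaces in $\PP^r$ with subspaces of $V$, and set $n=r-1$. For a smooth curve $Z\subset\PP^r$, let $\langle D\rangle\subset V$ be the span of an effective divisor $D$, and let
\[E_Z=N_Z(-1).\]
This is a rank $n$ quotient of $V\otimes\OO_Z$, with fiber $V/\langle2p\rangle$ at $p$. Thus each $v\in V$ defines a section of $E_Z$. All constants implied by $O(\cdot)$ are absolute.

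\subsection{Pointing Bundles}
A rank $k$ subbundle $F\subset E_Z$ \defi{points toward} a $k$-dimensional subspace $\Lambda\subset V$ if it is the saturation of the image of $\Lambda\otimes\OO_Z$. In other words, $F=N_{Z\to\Lambda}(-1)$. We use the same language for modifications of $E_Z$.

\begin{lemma}\label{lem:order}
Let $\dim\Lambda=k$, and suppose $\dim\langle(k+2)p\rangle=k+2$. Let $a_0<a_1$ be the two smallest vanishing orders at $p\in Z$ of linear forms that vanish on $\Lambda$, and set $h_p=a_1-1$. Then $\Lambda\otimes\OO_Z\to E_Z$ is generically injective, and its top exterior power vanishes at $p$ to order $a_0+a_1-1\leq2h_p$. Moreover,
\[\dim\big(\Lambda\cap\langle(h_p+1)p\rangle\big)=h_p\leq k.\]
\end{lemma}

\begin{proof}
The divisor $(k+2)p$ imposes at least two conditions on these linear forms, so $a_1\leq k+1$. The divisor $a_1p$ imposes exactly one, which gives the last claim. If $f$ is a local lift of $Z$ to $V$, the order in question is that of $f\wedge f'$ in $\bigwedge^2(V/\Lambda)$. This is $a_0+a_1-1$.
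\end{proof}

\subsection{Modifications and Specialization}
For a subspace $B\subset E|_p$, the \defi{positive modification} $E[p\posmod B]$ is the sheaf of sections of $E$ with at most a simple pole at $p$, in a direction belonging to $B$. The kernel of $E|_p\to E[p\posmod B]|_p$ is $B$. The saturation of a subbundle $F\subset E$ in $E[p\posmod B]$ has degree $\deg F+\dim(F|_p\cap B)$. We write $E_Z[2u\posmod v]$ for the modification that allows a double pole at $u$ along the pointing bundle toward $v$.

We use semicontinuity in the following form. Given finitely many modifications $E_\alpha$ of a bundle and integers $d_\alpha$, the existence of a rank $k$ subbundle whose saturation in each $E_\alpha$ has degree at least $d_\alpha$ is preserved by specialization.

By \cite[Theorem~1.4]{lv}, the normal bundle of a general BN-curve $Y$ satisfies interpolation, with five exceptions, all having $r\leq5$. In particular, $H^0(N_Y(-D))=0$ for a general effective divisor $D$ of degree $\lceil\chi(N_Y)/n\rceil$. Outside these exceptions, Riemann--Roch therefore gives
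\begin{equation}\label{eq:lv}
\mu(F)\leq\lceil\mu(E_Y)\rceil\quad\text{for every subbundle }F\subset E_Y.
\end{equation}

\subsection{Limits of Subbundles}\label{ss:limits}
Let $\XX$ be a smoothing over $\CC[[\epsilon]]$ of a nodal curve $X$ with smooth components. Let $\EE$ be a vector bundle on $\XX$, and let $F$ be a subbundle of its geometric generic fiber. After a finite base change and blowing up, $F$ extends to a subbundle $\FF$ on a regular model with nodal special fiber $X'$. The new components are rational and $\EE$ is trivial on them, so $\FF$ has nonpositive degree on each.

For a component $Z$ of $X$, write $F_Z=\FF|_Z$. At a node of $X$ we obtain two subspaces of the fiber of $\EE$. The \defi{mismatch} $m$ at the node is the codimension of their intersection in either one. The total degree of $\FF$ over the node is at most $-m$. Hence, as in \cite[Proposition~2.3]{clv22},
\begin{equation}\label{eq:adjusted}
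\deg F\leq\sum_Z\deg F_Z-\sum_{\text{nodes}}m.
\end{equation}

\begin{lemma}\label{lem:trivialquotient}
Let $0\to K\to E\to\OO^{\oplus s}\to0$ be an exact sequence of bundles on $\PP^1$, where the summands of $K$ have degree at most $b$. Let $F\subset E$ be a subbundle, let $\sigma=\rk(F\cap K)$, and let $-a\leq0$ be the degree of the image of $F$ in $\OO^{\oplus s}$. Then, for every point $p$,
\[\deg F\leq b\sigma-a\quad\text{and}\quad\sigma\leq\dim(F|_p\cap K|_p)\leq\sigma+a.\]
If $\sigma=a=0$, then $F$ maps isomorphically onto a constant subbundle of $\OO^{\oplus s}$.
\end{lemma}

\begin{proof}
The first inequality is clear. The saturation of the image of $F$ has nonpositive degree, so the rank of $F\to\OO^{\oplus s}$ drops by at most $a$ at any point. A subsheaf of degree zero of a trivial bundle is constant.
\end{proof}

\subsection{Curves Through $r+2$ Points}\label{ss:rnc}
Let $\Gamma=\{p_1,\dots,p_{r+2}\}$ be in linear general position, and choose representatives $e_j\in V$ with $\sum e_j=0$. For distinct $t_1,\dots,t_{r+2}\in\CC$, the classical parameterization
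\begin{equation}\label{eq:rnc}
\tau\mapsto\sum_j\frac{e_j}{t_j-\tau}
\end{equation}
gives a rational normal curve $R$ passing through $p_j$ at $\tau=t_j$. The bundle $E_R\cong\OO(2)^{\oplus n}$ is the direct sum of the pointing bundles toward any $n$ points of $\Gamma$. The tangent line at $p_j$ is spanned by $e_j$ and $\sum_{i\neq j}e_i/(t_i-t_j)$. Consequently, if some of the $t_j$ collide in pairs, the tangent line at each paired point tends to the line joining it to its partner. We call this \defi{specializing $R$ to a matching}; compare the specializations to secant lines in \cite{lv}.

The same specializations are available for the tangent lines of any general BN-curve at $r+2$ general points. Indeed, every BN-curve degenerates to a curve built from a rational normal curve by attaching $1$- and $2$-secant lines and $(r+2)$-secant rational normal curves \cite[Lemma~2.5]{cs}, and we may specialize the points onto the first component.

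Now suppose $t_{2j-1}=t_{2j}$ for $j\leq\gamma$, and that the parameters are otherwise distinct. Then \eqref{eq:rnc} gives a rational normal curve $T$ of degree $r-\gamma$ in its span. It passes through the points $z_j=[e_{2j-1}+e_{2j}]$ and the points $p_j$ with $j>2\gamma$, which we call its \defi{marked points}. We call $T$ a \defi{spine}, and the lines $\overline{p_{2j-1}p_{2j}}$ its \defi{chords}. The bundle $E_T$ is the direct sum of the pointing bundles toward $n-\gamma$ marked points, which have degree $2$, and those toward $p_1,p_3,\dots,p_{2\gamma-1}$, which have degree $0$.

If $W$ is either $R$ or the union of $T$ with its chords, then
\begin{equation}\label{eq:h1}
H^1(T_{\PP^r}|_W(-\Gamma))=0.
\end{equation}
Indeed, the Euler characteristic is zero, every section of $T_{\PP^r}|_W$ comes from a vector field on $\PP^r$, and no nonzero vector field vanishes on $\Gamma$.

\section{The Degeneration}\label{sec:degeneration}

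\subsection{Contracted Components}
If a nondegenerate stable map $f\colon X\to\PP^r$ satisfies $H^1(f^*T_{\PP^r})=0$, then its deformation space is smooth over that of $X$. So $f$ is a BN-curve, and a very general formal arc through $[f]$ gives a smoothing $\XX$ with regular total space whose generic fiber is the generic BN-curve. We always use such a smoothing.

\begin{lemma}\label{lem:contracted}
Suppose that $f$ embeds each noncontracted component, and that two such components have distinct tangent lines at a common node. Suppose also that the contracted components are disjoint rational curves, and that the branches meeting each of them have independent tangent directions. Then $N(-1)$ extends from the generic fiber to a vector bundle $\EE$ on $\XX$ with the following properties.
\begin{enumerate}
\item On a noncontracted component $Z$, it is the positive modification of $E_Z$ toward the other branch at each node joining $Z$ to a noncontracted component. There is no modification at the remaining nodes.
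\item On a contracted component $Z$ meeting $b$ branches, whose tangent lines span $B\subset V$, there is an exact sequence
\[0\to\OO(2)^{\oplus(b-1)}\to\EE|_Z\to(V/B)\otimes\OO_Z\to0.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Away from the contracted components we use the usual normal bundle, and (1) is \cite[Corollary~3.2]{hh}. Near a contracted component $Z$, write $f$ in affine coordinates centered at $f(Z)$. Since $f$ vanishes along $Z$, its relative differential defines a map $\omega^{-1}(Z)\to f^*T_{\PP^r}$, where $\omega$ is the relative dualizing sheaf. On each branch this is the usual differential.

On $Z$ we have $f/\epsilon=v_0+\sum_{i=1}^bv_i/(z-z_i)$, where the $z_i$ are the nodes and $v_1,\dots,v_b$ are tangent vectors to the branches. So on $Z$ our map is $-\sum v_i\,dz/(z-z_i)^2$. This is a nowhere vanishing map $\OO(2-2b)\to\OO^{\oplus b}\subset\OO^{\oplus r}$. The linear relations among its entries are generated by the vectors $(c_i(z-z_i)^2)_i$ with $\sum c_i=0$. Hence its cokernel in $\OO^{\oplus b}$ is $\OO(2)^{\oplus(b-1)}$. We define $\EE$ near $Z$ as the twist by $\OO_{\PP^r}(-1)$ of the cokernel of $\omega^{-1}(Z)\to f^*T_{\PP^r}$.
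\end{proof}

Suppose $X$ contains a \defi{tail}, meaning a line $\overline{uv}$ attached to the rest of $X$ only at $u$. We then replace $\EE$ by its positive modification along the tail toward the summand $\OO(1)$. The new bundle is trivial on the tail, and the modification at $u$ becomes $[2u\posmod v]$. This is the construction of \cite[Lemma~3.4]{cs}; see also \cite[Lemma~4.1]{cjl}. Tails thus contribute nonpositively to \eqref{eq:adjusted}.

\subsection{A Chain of Blocks}
Until the end of Section~\ref{sec:main}, assume that $r$ is large and $g\geq4r+4$. Set
\[\beta=\frac{d+g}{g},\qquad\gamma=2\left\lfloor\frac r{20}\right\rfloor,\qquad s=\left\lfloor\frac g{4r+4}\right\rfloor.\]

\begin{definition}
Let $\Gamma$ be a set of $r+2$ general points on a nondegenerate curve $R^0$. A \defi{block} with \defi{core} $R^0$ consists of the following:
\begin{enumerate}
\item three general rational normal curves $R^1,R^2,R^3$ through $\Gamma$;
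\item a general spine $T$ for $\Gamma$, together with its $\gamma$ chords and some number of general tails attached to $T$;
\item for each $p\in\Gamma$, a contracted rational curve $Z_p$ joining the five branches through $p$.
\end{enumerate}
We call $R^1,R^2,R^3,T$ the \defi{main curves} of the block. A \defi{simple joint} is a curve $Z_p$ with $p$ not on a chord. A \defi{double joint} is a union $Z_x\cup\overline{xy}\cup Z_y$, where $\overline{xy}$ is a chord.
\end{definition}

A block with $j$ tails adds $4r+4$ to the genus and $4r+j$ to the degree. Without tails, it leaves $\rho$ unchanged. Let $Y$ be a general BN-curve of genus $g-s(4r+4)$ and of the least possible degree. We build $X$ by attaching $s$ blocks in succession. The first has core $Y$, and the core of each later block is the curve $R^1$ of the previous one. We distribute $d-4rs-\deg Y\geq0$ tails as evenly as possible, so each block has $O(\beta r)$ of them.

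The resulting stable map has degree $d$ and genus $g$, and $H^1(f^*T_{\PP^r})=0$ by \eqref{eq:h1}. Let $\EE$ be the bundle constructed above. Since $\mu(E_Y)=O(1)$, the subbundles of $\EE|_Y=E_Y$ have slope at most $O(1)$ by \eqref{eq:lv}.

For $p\in\Gamma$, let $B_p\subset V$ be the span of the five tangent lines at $p$. If $p$ lies on a chord, we also include in $B_p$ the tangent line to $T$ at its node with that chord. We use the same symbol for the image of $B_p$ in a fiber of $\EE$.

\begin{lemma}\label{lem:bounded}
Fix a block. Let $Z$ be one of its main curves, or its core if the core is not $Y$. Let $E_Z^+$ be the positive modification of $\EE|_Z$ toward $B_p$ at every $p\in\Gamma\cap Z$. Then every subbundle of $E_Z^+$ has slope at most $A_0\beta$, for an absolute constant $A_0$.
\end{lemma}

\begin{proof}
Keep $Z$ fixed, and specialize the other curves among $R^0,\dots,R^3,T$ to matchings. For $R^i$, pair $p_j$ with $p_{j+2i+5}$ for odd $j$. For $T$, pair $z_{2j-1}$ with $z_{2j}$, and pair the remaining marked points $p_{2j-1}$ with $p_{2j}$. This leaves $O(1)$ points unpaired.

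At any other $p_j$, the vectors spanning $B_{p_j}$ modulo the tangent line to $Z$ tend to vectors $e_i$ or $e_i+e_{i+1}$. These have disjoint supports, which avoid $j$ and lie within distance $11$ of $j$. They are independent in $E_Z|_{p_j}$, so they span the limit of $B_{p_j}$.

Decompose $E_Z$ into pointing bundles as in \S\ref{ss:rnc}. At all but $O(1)$ points, the limit of $B_p$ lies in the sum of $O(1)$ summands, and each summand occurs $O(1)$ times. If $Z=T$, the modifications toward the chords are along distinct summands. We also specialize the endpoints $v$ of the tails so that each summand receives $O(\beta)$ of them. Allowing arbitrary simple poles at the $O(1)$ exceptional points, we see that the limit of $E_Z^+$ is contained in a direct sum of line bundles of degree $O(\beta)$.
\end{proof}

\subsection{Linear Independence}
The chain may be arbitrarily long, but a small linear space can meet it in only a few places. To make this precise, fix a sequence of consecutive blocks. A \defi{place} $\Pi$ is either a joint of one of these blocks, or a point of one of their main curves that lies on no such joint. For $h\geq1$, let $W_\Pi(h)\subset V$ be the span of the following:
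\begin{itemize}
\item the spaces $\langle(h+1)p\rangle$, for all points $p$ of these main curves that lie in $\Pi$;
\item the tangent lines to the core of the first block of the sequence at its points in $\Pi$;
\item the vector $v$, if $\Pi$ is the foot $u$ of a tail $\overline{uv}$.
\end{itemize}
Note that $B_p\subset W_\Pi(1)$ whenever $Z_p\subset\Pi$.

\begin{lemma}\label{lem:independent}
If $\Pi_1,\Pi_2,\dots$ are distinct places and $\sum h_i\leq r/2000$, then the subspaces $W_{\Pi_i}(h_i)$ are linearly independent.
\end{lemma}

\begin{proof}
A place contains at most nine points of main curves and cores. So the divisors involved have total degree at most $H=r/100$. Suppose $\sum w_i=0$ with $w_i\in W_{\Pi_i}(h_i)$. Write $w_i$ as a sum of terms $w_{i,Z}$, one in the span of the given divisor on each curve $Z$, plus possibly a multiple of the endpoint $v$ of a tail.

If the coefficient of some $v$ were nonzero, then $v$ would lie in a variety of dimension at most $3H$ defined independently of $v$. This contradicts the generality of $v$.

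Let $Z$ be the last curve, in order of construction, that carries a term, and suppose it is not the first core of the sequence. Then $w=\sum_iw_{i,Z}$ lies in the union $\Sigma\subset V$ of the spans of divisors of degree at most $H$ on the earlier curves. This set has dimension at most $2H$ and does not depend on the parameters $t_j$ of $Z$. On the other hand, $w\in\langle D\rangle$ for a divisor $D$ on $Z$ of degree at most $H$.

Differentiating \eqref{eq:rnc} shows that we can write $w=\sum c_je_j$, with $c_j=\varphi(t_j)$ whenever $t_j\notin D$. Here $\varphi$ is a rational function of degree at most $H$, and it is constant only if $w$ is in the span of the marked points contained in $D$. (The marked points of $R^i$ are the points of $\Gamma$.) If $\varphi$ were nonconstant, the parameters of $Z$ would be determined up to finitely many choices by $(c_j)$, by $\varphi$, and by those $t_j$ lying in $D$. These data depend on at most $5H+2<r+2-\gamma$ parameters, contradicting the generality of $Z$.

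Since $D$ imposes independent conditions on hyperplanes, each $w_{i,Z}$ is therefore in the span of the marked points of $Z$ in $\Pi_i$. So either it is zero, or $\Pi_i$ is a joint of the block of $Z$ and $w_{i,Z}$ can be absorbed into the term of $w_i$ on the core of that block. Repeating this, we reduce to terms on the first core. There the divisor imposes independent conditions: either the core is a rational normal curve, or it is $Y$ and the divisor consists of general double points. Hence every $w_i$ is zero.
\end{proof}

\section{Rigidity on a Rational Normal Curve}\label{sec:rigidity}

Fix a block, and let $R=R^1$. The goal of this section is the following criterion.

\begin{proposition}\label{prop:rigid}
Let $F\subset E_R$ be a subbundle of rank $k$ and degree $2k-e$, with $k+e\leq r/500$. Suppose that, for at least $r/12$ chords $\overline{xy}$, the fibers $F|_x$ and $F|_y$ have the same image in $V/(B_x+B_y)$. Then $F$ is a pointing bundle.
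\end{proposition}

Identify $R$ with $\PP^1$. Let $S_j$ be the space of binary forms of degree $j$, and let $l_t\in S_1$ vanish at $t$. The spaces $I_j=S_{r-2-j}^*$ form a graded module over $\bigoplus S_j$, with $I_{-2}=V$. We have $E_R=I_0\otimes\OO(2)$, and the map $V\to E_R|_t$ is multiplication by $l_t^2$. Likewise, multiplication by $l_x^2l_y^2$ identifies $V/\langle2x+2y\rangle$ with $I_2$.

\begin{lemma}\label{lem:chords}
As $\overline{xy}$ ranges over the chords, the subspaces $l_x^2l_y^2(B_x+B_y)\subset I_2$ are linearly independent.
\end{lemma}

\begin{proof}
Each is spanned by seven vectors. These come from the tangent lines to $R^0,R^2,R^3$ at $x$ and $y$, and from one tangent line to $T$. Since $9\gamma\leq r+2$, we may specialize these four curves to matchings so that the $7\gamma$ vectors become distinct points of $\Gamma$ lying on no chord. Their images are evaluation functionals on $S_{r-4}$ at $7\gamma\leq r-3$ distinct points, and so are independent.
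\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Set $u=k+e$. The bundle $F(-2)\subset I_0\otimes\OO$ is a sum of line bundles $\OO(-e_i)$ with $e_i\geq0$ and $\sum e_i=e$. It therefore lies in $U\otimes\OO$ for a subspace $U\subset I_0$ of dimension at most $u$. The space $M_2=S_2\cdot U\subset I_2$ has dimension at most $3u$, so it meets at most $3u$ of the subspaces in Lemma~\ref{lem:chords}. Hence, for at least $r/12-3u$ chords,
\begin{equation}\label{eq:glue}
l_y^2\cdot F|_x=l_x^2\cdot F|_y\quad\text{in }M_2.
\end{equation}

For $-2\leq j\leq1$, let $M_j=\{w\in I_j:S_{2-j}\cdot w\subset M_2\}$. The kernel of $l_t$ on $I_1$ is spanned by evaluation at $t$. Thus $\dim M_1\leq3u+1$, and $l_t\colon M_1\to M_2$ is injective for general $t$. By Kronecker's classification of pencils of linear maps, there is a coherent sheaf $\GG$ on $\PP^1$ with $M_j=H^0(\GG(j))$ for $j=1,2$, compatibly with multiplication. The same then holds for all $-2\leq j\leq2$, because on both sides the term of degree $j-1$ is the kernel of the multiplication map from $S_1$ tensored with the term of degree $j$. Write
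\[\GG=\bigoplus\OO(a_i)\oplus\GG_{\mathrm{tors}}.\]
Since $h^0(\GG(2))\leq3u$, the integers $a_i$ and the length of $\GG_{\mathrm{tors}}$ are at most $3u$.

We first divide $F$ by $l_t^2$. Since $U\subset M_0$, each component of the map from $\OO(-e_i)$ to $H^0(\OO(a_j))\otimes\OO$ is a form $\psi(t,z)$ of bidegree $(e_i,a_j)$. By \eqref{eq:glue}, the form $\psi(x,z)$ vanishes doubly at $z=x$ for more than $4u\geq e_i+a_j$ values of $x$. So $\psi$ vanishes on the diagonal, and so does its quotient by the equation of the diagonal. Moreover, $l_t$ acts invertibly on $\GG_{\mathrm{tors}}$ for $t$ outside its support. For such $t$ we conclude that
\[F|_t=l_t^2\cdot\Lambda_t\]
for a unique $k$-dimensional subspace $\Lambda_t\subset M_{-2}\subset V$.

The spaces $\Lambda_t$ define a map from $\PP^1$ to a Grassmannian. The cokernel of $l_t^2\colon M_{-2}\otimes\OO(-2)\to M_0\otimes\OO$ has torsion of length at most $6u$, so this map has degree at most $e+6u\leq7u$. By \eqref{eq:glue}, we have $\Lambda_x=\Lambda_y$ for at least $r/12-6u$ chords.

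If $\Lambda_t$ were not constant, a ratio of two general Pl\"ucker forms would be a nonconstant rational function $\varphi$ of degree at most $7u$, with $\varphi(x)=\varphi(y)$ for all these chords. Such functions depend on at most $14u+1$ parameters, and each $y$ is determined up to finitely many choices by $\varphi$ and $x$. Since $r/12-6u>14u+1$, this contradicts the generality of the points. So $\Lambda_t=\Lambda$ is constant, and $F$ points toward $\Lambda$.
\end{proof}

\section{Limits of Subbundles of Large Degree}\label{sec:limits}

Let $F$ be a rank $k$ subbundle of the geometric generic fiber of $\EE$. We use the notation of \S\ref{ss:limits}, and assume throughout this section that $\beta k/r$ is smaller than a suitable absolute constant.

\subsection{The Contribution of a Block}
For a joint $J$, let $\lambda_J$ be the sum of the degrees of $F$ on the components of $J$, minus the mismatches at all nodes on $J$. For $p\in\Gamma$ and $i\in\{1,2,3\}$, let
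\[\pi_{p,i}=\dim\big(F_{R^i}|_p\cap B_p\big).\]
Apply Lemma~\ref{lem:trivialquotient} to $Z_p$, with trivial quotient $V/B_p$ and $b=2$, to get integers $\sigma_p$ and $a_p$. On a chord $\ell$ we have $\EE|_\ell\cong\OO(1)\oplus\OO^{\oplus(n-1)}$, where $\OO(1)$ points toward the tangent line to $T$. Applying the lemma with $b=1$ gives $\sigma_\ell$ and $a_\ell$.

We call $J$ \defi{clean} if all the numbers $\pi$, $a$, and $m$ attached to it vanish.

\begin{lemma}\label{lem:joint}
With sums taken over the data attached to $J$,
\[\lambda_J\leq\frac56\sum\pi-\frac16\Big(\sum a+\sum m\Big).\]
If $J$ is clean and $Z_p\subset J$, then the fibers of $F$ on the five branches at $p$ map isomorphically onto the same subspace of $V/B_p$. If $J$ is a clean double joint, then $F_{R^1}|_x$ and $F_{R^1}|_y$ have the same image in $V/(B_x+B_y)$.
\end{lemma}

\begin{proof}
Let $m_{p,i}$ and $m_{p,\ell}$ be the mismatches at the nodes joining $Z_p$ to $R^i$ and to $\ell$. Lemma~\ref{lem:trivialquotient} gives
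\[\sigma_p\leq\pi_{p,i}+m_{p,i}\quad\text{and}\quad\sigma_\ell\leq\sigma_p+a_p+m_{p,\ell}\ \text{ for }p\in\ell.\]
It also gives $\deg F_{Z_p}\leq2\sigma_p-a_p$ and $\deg F_\ell\leq\sigma_\ell-a_\ell$. Average the bound on $\sigma_\ell$ over the two ends of $\ell$. Each $\sigma_p$ then appears in the bound for $\lambda_J$ with coefficient at most $5/2$. Averaging the bound on $\sigma_p$ over $i=1,2,3$ gives the inequality. If $J$ is clean, then every $\sigma$ vanishes, and the remaining claims follow from the last statement of Lemma~\ref{lem:trivialquotient}.
\end{proof}

Let $\lambda$ be the contribution of a block, namely the sum of the $\lambda_J$ and of the degrees of $F$ on its main curves. Set $\delta_i=2k-\deg F_{R^i}$, and let $\delta_T$ be $A_0\beta k$ minus the degree of the saturation of $F_T$ in $E_T^+$. These numbers are nonnegative. The \defi{loss} of the block is
\[\delta_1+\delta_2+\delta_3+\delta_T+\#\{\text{joints that are not clean}\}.\]
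Lemma~\ref{lem:bounded} gives $\sum_p\pi_{p,i}\leq\delta_i+A_0\beta k$. Writing $\frac56=\frac{11}{12}-\frac1{12}$ in Lemma~\ref{lem:joint}, we obtain
\begin{equation}\label{eq:block}
\lambda\leq O(\beta k)-\tfrac1{12}\cdot\text{loss}.
\end{equation}
A block is \defi{good} if its loss is at most $r/1000$, and \defi{bad} otherwise.

\subsection{Consecutive Good Blocks}

\begin{lemma}\label{lem:propagate}
On the main curves of a sequence of consecutive good blocks, $F$ points toward a single subspace $\Lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:joint} and Proposition~\ref{prop:rigid}, the bundle $F$ points toward some $\Lambda$ on the curve $R^1$ of the last block. By descending induction, it suffices to deduce the same on a curve $Z$, where $Z$ is another main curve of this block, or its core if the previous block is good.

The map $\Lambda\otimes\OO\to F_{R^1}$ is an isomorphism outside at most $2k$ points. So there are at least $r/2$ clean simple joints at which $\Lambda$ and $F_Z|_p$ map isomorphically onto the same subspace of $V/B_p$. Let $F_Z^+$ be the saturation of $F_Z$ in $E_Z^+$. It has degree at least $-r/1000$.

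Suppose some $v\in\Lambda$ is not a section of $F_Z$. Then $F_Z^+\oplus\OO\cdot v\to E_Z^+$ is injective, and drops rank at each of these points. Its saturation has degree at least $r/2-r/1000>A_0\beta(k+1)$, contradicting Lemma~\ref{lem:bounded}. Thus $\Lambda$ maps to $F_Z$, and it generates the fibers at these points.
\end{proof}

The next bound does not depend on the number of blocks.

\begin{lemma}\label{lem:run}
For a sequence of consecutive good blocks, the degrees of $F$ on the main curves are nonnegative and sum to $O(k)$. The total contribution of the blocks is at most
\[O(k)-\tfrac16\cdot\#\{\text{joints that are not clean}\}.\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be as in Lemma~\ref{lem:propagate}. The degree of $F$ on a main curve is the sum of the vanishing orders of the top exterior power of $\Lambda\otimes\OO\to\EE$. At a place $\Pi$ with $\Lambda\cap W_\Pi(1)=0$, these orders vanish, and so do the numbers $\pi_{p,i}$.

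At any other place, let $h_\Pi$ be the maximum of $1$ and the integers $h_p$ of Lemma~\ref{lem:order}, taken over the points of the main curves in $\Pi$. The vanishing orders and the numbers $\pi_{p,i}$ at $\Pi$ then sum to $O(h_\Pi)$; the modifications at chords and tails add at most $2$. Moreover,
\[k\geq\dim\big(\Lambda\cap W_\Pi(h_\Pi)\big)\geq h_\Pi.\]
If $\sum h_\Pi>k$, then some subset of the places has $k<\sum h_\Pi\leq2k$. The corresponding subspaces of $\Lambda$ are independent by Lemma~\ref{lem:independent}, which is impossible. So $\sum h_\Pi\leq k$, and both claims follow from Lemma~\ref{lem:joint}.
\end{proof}

\begin{proposition}\label{prop:limit}
There is an absolute constant $c>0$ such that, if $\beta k\leq2cr$ and $\deg F\geq-cr$, then the following hold.
\begin{enumerate}
\item On all main curves of $X$, the bundle $F$ points toward a single subspace $\Lambda$.
\item At most $r/1000$ joints of $X$ are not clean.
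\item On any model as in \S\ref{ss:limits}, the sum of $|\deg\FF|_Z|$ over all components $Z$ of $X'$ is at most $r/1000$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose there are $b$ bad blocks. The good blocks form at most $b+1$ sequences of consecutive blocks, and $\deg F_Y\leq O(k)$. Combining \eqref{eq:adjusted}, \eqref{eq:block}, and Lemma~\ref{lem:run}, we get
\[-cr\leq\deg F\leq O(k)+b\left(O(\beta k)-\frac r{12000}\right).\]
For small $c$ this forces $b=0$, which proves (1). The same computation then shows that $O(cr)$ joints are not clean, which proves (2).

The degree of $\FF$ can be positive only on $Y$, on the main curves, and on the components of joints that are not clean. On each of the last it is $O(1)$. So the positive degrees sum to $O(cr)$. Since the sum of all the degrees is at least $-cr$, this proves (3).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

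We now pass from the special fiber to the generic fiber. If $F$ were not a pointing bundle, we could enlarge it so that the limit records the leading term of the discrepancy. We show that this term is absorbed by moving $\Lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The assertion is a constructible condition on $C$, so it suffices to prove it for the geometric generic fiber of $\XX$. Let $F$ be a subbundle of $E_C$ of rank $k$, with $\beta k\leq cr$ and $\deg F\geq-cr$. It is defined over a finite extension $K$ of $\CC((\epsilon))$. Let $\Lambda_K\subset V_K$ be the space of vectors that define sections of $F$. Any $k$-dimensional space of vectors generates a subsheaf of rank $k$, so we must show $\dim\Lambda_K\geq k$. Suppose not.

\smallskip
\paragraph{Enlarging $F$.}
Let $R^1$ and $R^2$ belong to the first block. The elements of $V_K/\Lambda_K$ whose image in $\EE/\FF$ is regular at the generic point of $R^1$ form a lattice. Its reduction injects into the rational sections of $E_{R^1}/F_{R^1}$, and has dimension greater than $r+1-k$. By Proposition~\ref{prop:limit}, the image of $V$ in these rational sections has dimension at most $r+1-k$. So we can choose $v\in V_K$ whose image $\theta$ in $\EE/\FF$ is regular at the generic point of $R^1$, and such that
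\begin{equation}\label{eq:new}
\theta|_{R^1}\text{ is not the image of a vector in }V.
\end{equation}

Let $F'$ be the saturation of $F+\OO\cdot v$. It has rank $k+1$ and degree at least $\deg F$, so Proposition~\ref{prop:limit} applies to it. Choose a model as in \S\ref{ss:limits} on which both $F$ and $F'$ extend to subbundles, and let $\LL=\FF'/\FF$. Write $X_i$ for the components of the special fiber, and set $\eta=r/500$. Then $\sum_i|\deg\LL|_{X_i}|\leq\eta$.

The rational section $\theta$ of $\LL$ has divisor $H+\sum h_iX_i$, where $H$ is effective and horizontal of degree at most $\eta$. Summing over the nodes of $X_i$, we have
\begin{equation}\label{eq:laplace}
\sum_{j\sim i}(h_j-h_i)=\deg\LL|_{X_i}-H\cdot X_i.
\end{equation}
Call a simple joint \defi{calm} if it is clean for $F$ and $F'$, and if every component of $X'$ over it is disjoint from $H$ and has degree zero for both $\FF$ and $\FF'$. At most $3\eta$ simple joints are not calm. The components over a calm joint form a tree, on which $h$ is harmonic by \eqref{eq:laplace}.

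\smallskip
\paragraph{The vertical part of the divisor.}
We claim that $h=0$ on $Y$, on every main curve, and over every calm joint. Let $Z$ minimize $h$ among $Y$ and the main curves. Rescaling $\theta$ by a power of a uniformizer of the base gives a nonzero rational section $\theta_Z$ of $\LL|_Z$. Its order at a node with $X_j$ is at least $h_j-h_Z$, with equality if $H$ misses the node.

Sum \eqref{eq:laplace} over all components with $h<h_Z$. The nodes between two such components cancel, and the others contribute positively. This shows that $\theta_Z$ has at most $\eta$ poles, and hence at most $2\eta$ zeros.

Consider a block having $Z$ as its core or as a main curve. Some calm joint of this block meets $Z$ at a point where $\theta_Z$ has order zero. On the tree over this joint, $h$ is harmonic, has boundary values at least $h_Z$, and takes the value $h_Z$ at the vertex adjacent to $Z$. By the maximum principle, all five branches attain the minimum $h_Z$. Proceeding along the chain, we find that $h$ takes the same value on $Y$ and on all main curves. This value is zero by the choice of $v$, and the claim follows by harmonicity.

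\smallskip
\paragraph{Conclusion.}
On the main curves, $F'$ points toward a subspace $\Lambda'$. Choose $v'\in\Lambda'$ that defines a nonzero section of $\LL|_{R^1}$. This section has at most $\eta$ zeros.

Over a calm joint $Z_p$, the bundles $\FF$ and $\FF'$ map isomorphically onto constant subspaces of $V/B_p$. So $\LL$ is trivial there, and $\theta$ is constant. It follows that $v'$ also defines a nonzero section of $\LL|_{R^2}$. Writing $\theta|_{R^i}=\varphi_i\cdot v'$ for $i=1,2$, we obtain
\[\varphi_1(p)=\varphi_2(p)\]
for at least $r+2-2\gamma-4\eta\geq r/2$ points $p\in\Gamma$.

The rational functions $\varphi_1$ and $\varphi_2$ have degree at most $2\eta$, so together they depend on at most $8\eta+2<r/2$ parameters. If $\varphi_1$ were nonconstant, then these functions and the curve $R^2$ would determine at least $r/2$ of the parameters $t_j$ of $R^1$, up to finitely many choices. This contradicts the generality of $R^1$. So $\varphi_1$ is constant, contradicting \eqref{eq:new}.
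\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By \cite[Theorem~0.1]{farkas}, the linear series on a general curve for which some divisor of degree $e$ imposes dependent conditions form a locus of dimension at most $\rho-(r+2-e)+e$. Hence every divisor on $C$ of degree at most $(r+1)/2$ imposes independent conditions on hyperplanes.

Let $F\subset E_C$ point toward $\Lambda$, and use the notation of Lemma~\ref{lem:order}. If $\sum h_p>k$, choose a set of points with $h_p\geq1$ and $k<\sum h_p\leq2k$. The divisor $\sum(h_p+1)p$ has degree at most $4k$, so the spaces $\Lambda\cap\langle(h_p+1)p\rangle$ are independent, which is impossible. Therefore
\[\deg F=\sum_p(a_0+a_1-1)\leq2\sum_ph_p\leq2k.\]
If equality holds, then $a_0=h_p$ for all $p$, and $\Lambda$ is the span of the divisor $\sum h_p\cdot p$ of degree $k$. Conversely, if $\Lambda=\langle D\rangle$ with $\deg D=k$, then $a_0\geq\operatorname{mult}_pD$ for all $p$, so $\deg F\geq2k$. By part (1), there are no other subbundles of rank $k$ and degree at least $2k$.
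\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:line}]
Every line subbundle of $E_C$ has degree at most $2$. This gives the vanishing statement and, applied to the normal bundle of $C$ in the surface, the bound on $C^2$. A nonzero section of $E_C$ generates a line subbundle of nonnegative degree, which points toward some $v\in V$. Since $C$ is not hyperelliptic, this line bundle has only one section up to scaling. So the section is a multiple of $v$.
\end{proof}

\section{Proof of Theorem \ref{thm:gap}}\label{sec:gap}

Fix $r\geq3$ and $0<k<n$. Let $\Delta_k(g,d)$ be the minimum of $k\mu(E_C)-\deg F$ over rank $k$ subbundles $F\subset E_C$, where $C$ is a general BN-curve of genus $g$ and degree $d$. We must show $\Delta_k(g,d)\geq c'kg/r$ for $g\geq Ar$. Theorem~\ref{thm:main} handles small ranks, and the following lemma handles intermediate ones.

\begin{lemma}\label{lem:middle}
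Let $\kappa=\min(k,n-k)$, and suppose $r\geq4$ and $\rho(g,r,d)\geq0$. Then
\[\Delta_k(g+3r+3,d+3r)\geq\Delta_k(g,d)+\frac\kappa{12}-O(1).\]
\end{lemma}

\begin{proof}
Let $Y$ be a general BN-curve of genus $g$ and degree $d$. Attach three general rational normal curves $R^1,R^2,R^3$ through a general set $\Gamma\subset Y$ of $r+2$ points, with a contracted component at each point. This is a BN-curve by \eqref{eq:h1}, and the slope of $\EE$ is $\mu(E_Y)+12+18/n$. Let $B_p$ be the span of the four tangent lines at $p$. As in Lemma~\ref{lem:joint},
\[\deg F\leq\deg F_Y+\sum_{i=1}^3\Big(\deg F_{R^i}+\frac23\sum_p\pi_{p,i}\Big).\]
Fix $i$, and write $R=R^i$ and $\pi_p=\pi_{p,i}\in\{0,1,2,3\}$. It suffices to prove
\begin{equation}\label{eq:onecurve}
\deg F_R+\frac23\sum_p\pi_p\leq4k-\frac\kappa{36}+O(1).
\end{equation}

Partition all but at most three points of $\Gamma$ into quadruples. Specialize the three curves other than $R$ to the three matchings of each quadruple. Decompose $E_R$ into the pointing bundles toward $n$ points of $\Gamma$. In what follows, we ignore the $O(1)$ points that do not lie in a quadruple contained in these $n$ points. For $p$ in a quadruple $Q$, the space $B_p$ tends to the sum of the summands indexed by $Q\setminus\{p\}$.

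Since $X$ is general, a subbundle with the invariants of $F_R$ exists over the generic point of the parameter space. Take its limit under this specialization, and then its limit under the torus that scales the summands. The result is the sum of the summands indexed by a set $I$ of size $k$. Put $\iota_p=|I\cap(Q\setminus\{p\})|$. By semicontinuity,
\[\deg F_R+\sum w_p\pi_p\leq2k+\sum w_p\iota_p\]
for all $w_p\in\{0,1\}$, and hence for all $w_p\in[0,1]$. Take $w_p=1$ if $\pi_p>\iota_p$, and $w_p=\frac13$ otherwise. Since $\sum\iota_p=3k+O(1)$, we get
\[\deg F_R+\frac23\sum\pi_p\leq4k-\frac13\sum|\pi_p-\iota_p|+O(1).\]

To prove \eqref{eq:onecurve}, it remains to choose the partition so that $\sum|\pi_p-\iota_p|\geq\kappa/12-O(1)$ for every $I$. If $|\sum\pi_p-3k|\geq\kappa$, any partition works. Otherwise, at least $2\kappa/3$ points have $\pi_p>0$, and at least $2\kappa/3$ have $\pi_p<3$. On a quadruple, the values of $\iota$ differ by at most $1$, and they are all equal only if they are all $0$ or all $3$.

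If at least $\kappa/3$ points have $\pi_p\in\{1,2\}$, form $\kappa/12-O(1)$ quadruples on which $\pi$ is constant with value $1$ or $2$. If not, each of the values $0$ and $3$ occurs at least $\kappa/3$ times, and we form $\kappa/6-O(1)$ quadruples with values $0,0,3,3$. In both cases, each of these quadruples contributes at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Attach $n$ general tails to $C$, and let their feet collide at a point $u$. The resulting modification of $E_C$ specializes to $E_C(2u)$, as in \cite[\S3]{cs}. So $\Delta_k(g,d+n)\geq\Delta_k(g,d)$, and we may assume $d\leq g+2r\leq2g$. Then
\[\frac{2g}r\leq\mu(E_C)\leq\frac{6g}n.\]

First suppose that $r$ exceeds a sufficiently large absolute constant $r_0$. If $k\leq cr/3$, Theorem~\ref{thm:main} gives $\Delta_k=k(\mu(E_C)-2)\geq kg/r$.

Next suppose $n-k\leq n/24$, and let $Q=E_C/F$. The bundle $Q$ is globally generated. It is not trivial, because the pointing bundles toward points of $C$ have positive degree and generically generate $E_C$. So $\det Q$ moves in a pencil, and $\deg Q\geq g/2$ by the Brill--Noether theorem. Hence $\Delta_k\geq g/2-(n-k)\mu(E_C)\geq g/4$.

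In the remaining ranks, $\kappa$ is at least a fixed positive multiple of $r$. Apply Lemma~\ref{lem:middle} a total of $\lfloor g/(3r+3)\rfloor$ times, starting from the bound $\Delta_k\geq-k$ given by \eqref{eq:lv}. For $r>r_0$, this yields
\[\Delta_k(g,d)\geq\left\lfloor\frac g{3r+3}\right\rfloor\cdot\frac\kappa{24}-k,\]
which is at least a fixed positive multiple of $g$ once $A$ is large.

Finally, suppose $r\leq r_0$. By \cite[Theorem~1.2]{cs} and \cite{clv22}, the normal bundle of a general BN-curve in $\PP^r$ of sufficiently large genus is stable. Fix such a curve $Y_*$ with $\rho=0$. By the Gieseker--Petri theorem, all sections of $T_{\PP^r}|_{Y_*}$ come from vector fields on $\PP^r$, so \eqref{eq:h1} holds for $Y_*$.

Given any general BN-curve $Y$, attach to it a projective translate of $Y_*$ and $r-2$ rational normal curves, all through $r+2$ general points, with a contracted component at each point. The $r$ tangent directions at each point are independent by \S\ref{ss:rnc}. This operation preserves $\rho$, and increases the genus by an amount depending only on $r$. By Lemma~\ref{lem:contracted}, the bundle $\EE$ is $\OO(2)^{\oplus n}$ on each new rational component, and it is stable on $Y_*$. So \eqref{eq:adjusted} shows that the operation increases $\Delta_k$ by at least $1/n$. Since $\Delta_k$ is bounded below by \eqref{eq:lv}, it grows at least linearly in $g$. There are only finitely many $r\leq r_0$, so the theorem follows after adjusting $A$ and $c'$.
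\end{proof}

\begin{thebibliography}{99}

\bibitem{aly} A.~Atanasov, E.~Larson, and D.~Yang, \emph{Interpolation for normal bundles of general curves}, Mem. Amer. Math. Soc. \textbf{257} (2019), arXiv:1509.01724.

\bibitem{br} E.~Ballico and L.~Ramella, \emph{General stable bundles arising as normal bundles of projective curves}, Rev. Mat. Complut. \textbf{12} (1999).

\bibitem{chm} C.~Ciliberto, J.~Harris, and R.~Miranda, \emph{On the surjectivity of the Wahl map}, Duke Math. J. \textbf{57} (1988), 829--858.

\bibitem{cjl} I.~Coskun, E.~Jovinelly, and E.~Larson, \emph{Stability of normal bundles of Brill--Noether curves in $\PP^4$}, arXiv:2608.01511.

\bibitem{clv22} I.~Coskun, E.~Larson, and I.~Vogt, \emph{Stability of normal bundles of space curves}, Algebra Number Theory \textbf{16} (2022), arXiv:2003.02964.

\bibitem{clv23} I.~Coskun, E.~Larson, and I.~Vogt, \emph{The normal bundle of a general canonical curve of genus at least $7$ is semistable}, arXiv:2203.13211.

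\bibitem{survey} I.~Coskun, E.~Larson, and I.~Vogt, \emph{Stability of natural bundles on curves}, arXiv:2602.03944.

\bibitem{cs} I.~Coskun and G.~Smith, \emph{Stability of normal bundles of Brill--Noether curves}, arXiv:2306.12653.

\bibitem{farkas} G.~Farkas, \emph{Higher ramification and varieties of secant divisors on the generic curve}, J. London Math. Soc. \textbf{78} (2008), arXiv:0704.0874.

\bibitem{hh} R.~Hartshorne and A.~Hirschowitz, \emph{Smoothing algebraic space curves}, Algebraic Geometry (Sitges, 1983), Lecture Notes in Math. \textbf{1124}, Springer, 1985, 98--131.

\bibitem{lv} E.~Larson and I.~Vogt, \emph{Interpolation for Brill--Noether curves}, Forum Math. Pi \textbf{11} (2023), arXiv:2201.09445.

\bibitem{lopez} A.~F.~Lopez, \emph{Surjectivity of Gaussian maps on curves in $\PP^r$ with general moduli}, J. Algebraic Geom. \textbf{5} (1996).

\bibitem{wahl} J.~Wahl, \emph{Gaussian maps on algebraic curves}, J. Differential Geom. \textbf{32} (1990), 77--98.

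\end{thebibliography}

\end{document}
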